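\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf On Symmetries of Extremal Black Holes\\ with Three and More Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent After recalling the duality invariants of two-centered black holes,
we determine the whole ring of invariants of \textit{three} charge vectors in
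the $\mathbf{56}$ of $E_7$. It is generated by $36$ explicit polynomials, which
fill multiplets of the \textit{horizontal} symmetry $SL_h(3,\mathbb{R})$. They
obey exactly one relation, and this is the Weierstrass equation of an elliptic
curve. This proves a spectrum of invariants proposed by Cho on the basis of
anomaly matching. For every number $p\geq3$ of centers we then construct
$56p-133$ independent invariants which, with one more, generate all rational
invariants and separate the generic real charge orbits of $N=8$ and of
octonionic magic supergravity. The same $36$ polynomials separate the generic
three-centered orbits in $N=5,6$ and in the other magic theories.
\end{abstract}

\section{Introduction}

By the \textit{Attractor Mechanism} \cite{AM}, the horizon geometry of an
extremal black hole is fixed by its charge vector $Q$. When the $U$-duality
group $G$ is \textit{of type} $E_7$ \cite{Brown}, a single $Q$ has only one
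independent invariant, the quartic polynomial $\mathcal{I}_4(Q)$, and the entropy
is $\pi\sqrt{|\mathcal{I}_4|}$ \cite{KK}. A solution with $p$ centers \cite{Denef}
carries $p$ vectors $Q_a$. Their joint invariants fall into multiplets of the
\textit{horizontal} group $SL_h(p,\mathbb{R})$, which acts on the label $a$
\cite{FMOSY}.

The case $p=2$ is well understood. There are seven basic invariants
\cite{Schwarz,Kac,ADFMT}, and the relations which reduce other contractions to
them, or constrain them when one constituent is ``small'', were given in
\cite{CFMY} and presented by Ferrara and Marrani in \cite{FM}. For $p\geq3$,
Cacciatori, Marrani and van Geemen \cite{CMvG} counted by computer the horizontal
singlets of low degree.

The closest earlier work comes from supersymmetric gauge theory. Cho \cite{Cho}
proposed that the moduli of the $E_7$ theory with three flavors are composites
of degrees $2,4,6,8,12,18$, subject to one constraint (see also \cite{GN}). His
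evidence is a count of degrees of freedom and the matching of 't~Hooft anomalies,
and the contractions are not given. Pouliot \cite{Pouliot} computed the
representation content of the basic invariants up to degree $18$ for any number
of flavors, finding hundreds of them. The list of degrees below is therefore not
new. To our knowledge, however, it has not been proved to be complete, and
neither explicit generators nor a complete basis for $p\geq4$ are available.

Here we obtain the following results.
\begin{enumerate}
\item For $G=E_7$ and $p=3$ we construct explicit generators, and prove that they
give \textit{all} invariants and have exactly \textit{one} relation. We show that
this relation defines an elliptic curve (Theorem~\ref{T1}).
\item For every $p\geq3$ we construct a complete basis of rational invariants,
and prove that it decides the \textit{real} duality equivalence of generic
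configurations. The last statement extends to the $N=5$, $N=6$ and magic $N=2$
theories (Theorem~\ref{T2}).
\item We derive a three-centered counterpart of the rank constraints of
\cite{CFMY,FM} (Proposition~\ref{Prank}).
\end{enumerate}
No computer calculation is used. Three coefficients of the Weierstrass equation
are determined uniquely, but we do not expand them in the generators. For
$p\geq4$ we describe the ring only after one invariant has been inverted.

\section{$U$-Duality and Two-Centered Invariants}\label{S2}

Let $G$ be the simply connected complex group $E_7$, with Lie algebra
$\mathfrak g$, and let $\bR=\mathbf{56}$. We follow the notation of \cite{FM}:
$\la\,,\ra$ is the symplectic product, $\mathbf q$ is the symmetric four-linear
form defined by the $K$-tensor, and
\begin{equation}
\la T(u,v,w),z\ra=\mathbf q(u,v,w,z),\qquad \bk\equiv\tfrac12\mathbf q,\qquad
\mathcal{I}_4(Q)=\bk(Q,Q,Q,Q).
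\end{equation}
We write $\cB_p$ for the ring of $G$-invariant polynomials in $Q_1,\dots,Q_p$.
It is the complexified ring of invariants both for $E_{7(7)}$ ($N=8$) and for
$E_{7(-25)}$ (octonionic $N=2$), so we work over $\CC$ until Sec.~\ref{S7}. The
following facts are known.

\begin{enumerate}
\item $G$ is the group of all linear maps of $\bR$ preserving $\la\,,\ra$ and
$\mathbf q$ \cite{Brown}.

\item Define $\mu(u,v)\in\mathfrak g$ by $(\mu(u,v),\xi)=\la\xi u,v\ra$ for all
$\xi\in\mathfrak g$. For a suitable normalization of the invariant metric
$(\,,)$ and a constant $\kappa$,
\begin{equation}\label{Tmu}
\tfrac12T(u,v,w)=\mu(u,v)\,w+\kappa\bigl(\la u,w\ra v+\la v,w\ra u\bigr).
\end{equation}
A vector $Q\neq0$ has \textit{rank} one if and only if $\mu(Q,Q)=0$
\cite{MOR,FM}.

\item A generic pair $(Q_1,Q_2)$ is fixed by a conjugate of $H=Spin(8)\subset
F_4\subset E_6\subset G$ \cite{Elashvili,ADFMT}. Under $H$,
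\begin{equation}\label{branch}
\bR=8\cdot\mathbf 1+2\cdot(\mathbf 8_v+\mathbf 8_s+\mathbf 8_c).
\end{equation}

\item $\cB_2$ is a polynomial ring, with generators of degrees $2,4,4,4,4,4,6$
\cite{Schwarz,Kac}. With $\Qt_{abc}\equiv\frac12T(Q_a,Q_b,Q_c)$, they can be taken
to be \cite{ADFMT}
\begin{equation}\label{two}
\cW=\la Q_1,Q_2\ra,\quad \bI_{abcd}=\la\Qt_{abc},Q_d\ra,\quad
\bI_6=\tfrac14\la\Qt_{111},\Qt_{222}\ra+\tfrac34\la\Qt_{122},\Qt_{112}\ra .
\end{equation}
\end{enumerate}

\section{From Two to Three Centers}\label{S3}

From now on horizontal indices run over $1,2,3$, repeated ones are summed, and
$\epsilon^{123}=1$. Introduce the operators
\begin{equation}
L_{ab}\,v\equiv\tfrac12T(Q_a,Q_b,v),\qquad
\la L_{ab}u,v\ra=\la L_{ab}v,u\ra=\bk(Q_a,Q_b,u,v).
\end{equation}
They produce charge vectors of degrees three, five and seven:
\begin{equation}\label{cov}
\Qt_{abc}=L_{ab}Q_c,\qquad
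P^{ad}_g\equiv\epsilon^{abc}\epsilon^{def}L_{be}\Qt_{cfg},\qquad
Z_g\equiv L_{ad}P^{ad}_g .
\end{equation}
The tensor $P^{ad}_g$ is symmetric in $a,d$ and traceless, $P^{ad}_a=0$. We
define
\begin{align}
\cW^a&\equiv\tfrac12\epsilon^{abc}\la Q_b,Q_c\ra,\label{gW}\\
\bI_{abcd}&\equiv\la\Qt_{abc},Q_d\ra,\\
\bJ^{abc}&\equiv\tfrac18\epsilon^{ade}\epsilon^{bfg}\epsilon^{chi}
\la\Qt_{dfh},\Qt_{egi}\ra,\\
\bN_{gh}&\equiv\la P^{ad}_g,\Qt_{adh}\ra
=\epsilon^{abc}\epsilon^{def}\,\bk(Q_b,Q_e,\Qt_{cfg},\Qt_{adh}),\label{gN}\\
\bI_{12}&\equiv\bk(Q_a,Q_b,P^{ac}_d,P^{bd}_c),\label{g12}\\
\bI_{18}&\equiv Z_a^M\,\frac{\partial\bI_{12}}{\partial Q_a^M}.\label{g18}
\end{align}
The tensors $\bI_{abcd}$, $\bJ^{abc}$ and $\bN_{gh}$ are completely symmetric.
The polynomials $\bI_{12}$ and $\bI_{18}$ are horizontal singlets, labelled by
their degree; they have degree $4$ and $6$ in each center. Note that $\cW^3=\cW$
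and $\bJ^{333}=\bI_6$. Table~\ref{tab} sorts the $35$ components of
(\ref{gW})--(\ref{g12}) by their degree in $Q_3$. The seven of degree zero are
the invariants (\ref{two}).

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c||c|c|c|c|c|}
\hline
 & degree & components & $n=0$ & $n=1$ & $n=2$ & $n=3$ & $n=4$\\ \hline\hline
$\cW^a$ & 2 & 3 & 1 & 2 & & & \\ \hline
$\bI_{abcd}$ & 4 & 15 & 5 & 4 & 3 & 2 & 1\\ \hline
$\bJ^{abc}$ & 6 & 10 & 1 & 2 & 3 & 4 & \\ \hline
$\bN_{gh}$ & 8 & 6 & & & 3 & 2 & 1\\ \hline
$\bI_{12}$ & 12 & 1 & & & & & 1\\ \hline\hline
total & & 35 & 7 & 8 & 9 & 8 & 3\\ \hline
\end{tabular}
\end{center}
\caption{The multiplets generating $\cA$, and the number of their components of
degree $n$ in $Q_3$.}\label{tab}
\end{table}

Let $\cA_0$ be the ring generated by $\cW^a,\bI_{abcd},\bJ^{abc},\bN_{gh}$, and
let $\cA=\cA_0[\bI_{12}]$.

\begin{theorem}\label{T1}
The $35$ polynomials (\ref{gW})--(\ref{g12}) are algebraically independent, and
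\begin{equation}\label{main}
\cB_3=\cA\oplus\cA\cdot\bI_{18}.
\end{equation}
All relations among the $36$ generators follow from a single one,
\begin{equation}\label{Weier}
\bY^2=c\,\bI_{12}^3+a_{12}\,\bI_{12}^2+a_{24}\,\bI_{12}+a_{36},\qquad
\bY\equiv\bI_{18}-a_{18}.
\end{equation}
Here $c$ is a non-zero constant, and the $a_n\in\cA$ are horizontal singlets of
degree $n$, with $a_{12},a_{24},a_{36}\in\cA_0$. The discriminant of the cubic
is not identically zero. Thus, for generic values of $\cW^a,\bI_{abcd},\bJ^{abc}$
and $\bN_{gh}$, the pair $(\bI_{12},\bY)$ lies on an elliptic curve.
\end{theorem}

In particular no generator is redundant, and the number of linearly independent
invariants of each degree is generated by
\begin{equation}
\frac{1+t^{18}}{(1-t^2)^3(1-t^4)^{15}(1-t^6)^{10}(1-t^8)^6(1-t^{12})}.
\end{equation}
The two-centered invariants of all pairs of linear combinations of the $Q_a$
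only generate the $28$ components of $\cW^a,\bI_{abcd},\bJ^{abc}$. They therefore
miss exactly seven independent invariants.

The generators involve only symplectic products of iterated triple products. So
(\ref{Weier}) also holds in every subspace of $\bR$ closed under $T$, for
instance in the $stu$, $N=5$, $N=6$ and magic models. The curve (\ref{Weier})
should not be confused with the one which L\'evay \cite{Levay} attached to two
centers.

The proof occupies the next three sections. We first show independence at one
special configuration. We then bound the number of invariants from above by
means of the little group $H$, and finally remove denominators by permuting the
centers.

\section{A Horizontally Symmetric Configuration}\label{S4}

\begin{proposition}\label{Pstar}
There is a triple $Q^\star\in\bR^3$ at which:
\begin{enumerate}
\item[(a)] $\cW^a=\bI_{abcd}=\bJ^{abc}=\bN_{gh}=0$, while $\bI_{12}\neq0$ and
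$\bI_{18}\neq0$;
\item[(b)] the differentials of the $35$ polynomials (\ref{gW})--(\ref{g12}) are
linearly independent;
\item[(c)] the vectors $L_{a_1b_1}\cdots L_{a_nb_n}Q_c$ with $0\leq n\leq5$ span
$\bR$.
\end{enumerate}
\end{proposition}

\paragraph{The configuration.}
Let $E=\CC^3$ and $F=\CC^6$. Under $SL(E)\times SL(F)$ one has \cite{Slansky}
\begin{align}
\bR&=(E^*\otimes F)\oplus\Lambda^3F\oplus(E\otimes F^*),\\
\mathfrak g&=\mathfrak{sl}(E)\oplus\mathfrak{sl}(F)\oplus(E\otimes\Lambda^2F)
\oplus(E^*\otimes\Lambda^2F^*).
\end{align}
Identify $\Lambda^2E=E^*$, $\Lambda^2E^*=E$ and $\Lambda^5F=F^*$. Up to one
factor in each formula, $e\otimes m\in E\otimes\Lambda^2F$ acts on the three
summands of $\bR$ by
\begin{equation}\label{act}
\eta\otimes f\mapsto\eta(e)\,m\wedge f,\qquad
\varphi\mapsto e\otimes(m\wedge\varphi),\qquad
e'\otimes\psi\mapsto(e\wedge e')\otimes\iota_\psi m,
\end{equation}
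since these are the only equivariant maps. None of the factors vanishes. Indeed
$\bR$ is minuscule, so a root vector of root $\beta$ acts non-trivially on the
weight $\lambda$ whenever $\lambda+\beta$ is a weight. In the same way,
$\mu(\eta\otimes f,\eta'\otimes f')\propto(\eta\wedge\eta')\otimes(f\wedge f')$.
In this section $\propto$ always means equality up to a \textit{non-zero}
factor.

Now put $F=S^2E$, with basis $f_{ij}=e_ie_j$, and let $\Sigma\cong SL(3)$ be the
diagonal subgroup acting on both $E$ and $F$. Then
\begin{equation}
\begin{aligned}
E^*\otimes F&=V_1\oplus V_7=\mathbf 3+\mathbf{15},\\
\Lambda^3F&=V_3\oplus V_9=\mathbf{10}+\overline{\mathbf{10}},\\
E\otimes F^*&=V_5\oplus V_{11}=\overline{\mathbf{15}}+\overline{\mathbf 3},
\end{aligned}
\end{equation}
where $V_1\cong E$ and $V_3\cong S^3E$. These six irreps.\ are inequivalent, so
$V_n$ has non-zero symplectic product only with $V_{12-n}$. We take $Q^\star$ to
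be
\begin{equation}
Q_a=e^i\otimes f_{ia}\in V_1 .
\end{equation}
Every horizontal $SL(3)$ transformation of $Q^\star$ is undone by an element of
$\Sigma\subset G$. Hence all non-singlet multiplets of invariants vanish at
$Q^\star$, and all covariants, such as (\ref{cov}), are $\Sigma$-equivariant
there. By (\ref{Tmu}), $L_{ab}$ acts on $V_1,V_3,V_5$ as
\begin{equation}
\mu(Q_a,Q_b)\propto e_k\otimes m^k_{ab},\qquad
m^k_{ab}\equiv\epsilon^{ijk}f_{ia}\wedge f_{jb}.
\end{equation}

\paragraph{The covariants.}
From (\ref{act}) we get $\Qt_{abc}\propto\varphi_{abc}\equiv
\epsilon^{ijk}f_{ia}\wedge f_{jb}\wedge f_{kc}$. Omitting wedge signs,
\begin{equation}
\begin{aligned}
\varphi_{111}&=6f_{11}f_{12}f_{13}, & m^1_{22}&=2f_{22}f_{23},\\
\varphi_{112}&=2(f_{11}f_{12}f_{23}+f_{13}f_{11}f_{22}), &
m^1_{12}&=f_{12}f_{23}-f_{13}f_{22},\\
\varphi_{122}&=2(f_{11}f_{22}f_{23}+f_{13}f_{12}f_{22}), &
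m^1_{11}&=2f_{12}f_{13}.
\end{aligned}
\end{equation}
So the $\Qt_{abc}$ span $V_3$. Next,
\begin{equation}\label{P331}
P^{33}_1=L_{22}\Qt_{111}-2L_{12}\Qt_{112}+L_{11}\Qt_{122},
\end{equation}
and its $e_1$-component is proportional to
\begin{equation}
m^1_{22}\varphi_{111}-2m^1_{12}\varphi_{112}+m^1_{11}\varphi_{122}
=(12+8+4)\,f_{11}f_{12}f_{13}f_{22}f_{23}\neq0 .
\end{equation}
Thus the $P^{ad}_g$ span $V_5$. Comparing weights, $P^{33}_1\propto e_1\otimes
f^{33}$, where $f^{ij}$ is the dual basis of $F^*$. Since
$m^2_{33}=2f_{33}f_{13}$ and $m^3_{33}=2f_{13}f_{23}$, the third formula of
(\ref{act}) gives
\begin{equation}\label{LP}
L_{33}P^{33}_1\propto e^3\otimes f_{13}.
\end{equation}
This vector is not in $V_1$. It is not in $V_7$ either, because $V_7$ is the
kernel of the trace $E^*\otimes S^2E\to E$. So \textit{both} its components are
non-zero.

Let $\check Q^z$ be the basis of $V_{11}$ with $\la Q_a,\check Q^z\ra=\delta^z_a$,
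and put $D^{ad}_{xy}\equiv\delta^a_x\delta^d_y+\delta^a_y\delta^d_x$. Invariance
under $\Sigma$ and $P^{ad}_a=0$ force
\begin{equation}\label{Pi}
\begin{aligned}
\bk(Q_x,Q_y,P^{ad}_g,\check Q^z)&=\theta\,\Pi^{ad,z}_{g,xy},\\
\Pi^{ad,z}_{g,xy}&\equiv\delta^z_gD^{ad}_{xy}
-\tfrac14\bigl(\delta^a_gD^{zd}_{xy}+\delta^d_gD^{za}_{xy}\bigr).
\end{aligned}
\end{equation}
The $V_1$-component of (\ref{LP}) shows that $\theta\neq0$. We shall need the
traces
\begin{equation}\label{traces}
\Pi^{ad,z}_{g,dh}=\tfrac{15}4\delta^z_g\delta^a_h-\tfrac54\delta^z_h\delta^a_g,
\qquad \Pi^{ad,z}_{g,ad}=10\,\delta^z_g .
\end{equation}
By equivariance $Z_g\in V_1$, and so $Z_g=10\,\theta\,Q_g$.

\paragraph{Proof of (a).}
The $\Sigma$-invariant tensor $\bk(Q_x,Q_y,P^{ad}_g,P^{bc}_h)$ is non-zero,
because (\ref{LP}) has a component in $V_7$. By complete reducibility, some
invariant linear functional does not vanish on it. There are as many upper as
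lower indices, so such a functional is a combination of complete contractions
with Kronecker deltas \cite{Weyl}. By the symmetry and tracelessness of $P$, every
such contraction is zero or equals (\ref{g12}). Hence $\bI_{12}\neq0$. Euler's
identity then gives $\bI_{18}=120\,\theta\,\bI_{12}\neq0$.

\paragraph{Proof of (b).}
The five multiplets are irreducible and pairwise inequivalent. Their
differentials at $Q^\star$ are equivariant under the $SL(3)$ which fixes
$Q^\star$. By Schur's lemma it is enough to show that none of the five
differentials is zero.

This is clear for $\cW^a$, and it follows from Euler's identity for $\bI_{12}$.
Varying $Q_1$ in $\bI_{1111}$, and $Q_2$ in $\bJ^{333}=\bI_6$, we find from
(\ref{two}) and (\ref{P331})
\begin{equation}
\delta\bI_{1111}=4\la\Qt_{111},\delta Q_1\ra,\qquad
\delta\bJ^{333}=-\tfrac34\la P^{33}_1,\delta Q_2\ra ,
\end{equation}
and both are non-zero.

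For $\bN_{gh}$ take $\delta Q_a=s_{az}\check Q^z$ with $s$ symmetric. In the last
expression of (\ref{gN}), the variation of $Q_b$ or $Q_e$ involves $\bk$ on
$V_{11}\times V_1\times V_3\times V_3$. This vanishes, because
$\overline{\mathbf 3}\otimes\mathbf 3=\mathbf 1+\mathbf 8$ whereas
$S^2\mathbf{10}=\mathbf{28}+\mathbf{27}$. The variation of the two $\Qt$'s gives,
by (\ref{Pi}) and (\ref{traces}),
\begin{align}
\delta\bN_{gh}&=\la P^{ad}_g,\delta\Qt_{adh}\ra+(g\leftrightarrow h)\nonumber\\
&=-\theta\bigl(2s_{az}\Pi^{ad,z}_{g,dh}+s_{hz}\Pi^{ad,z}_{g,ad}\bigr)
+(g\leftrightarrow h)=-30\,\theta\,s_{gh},
\end{align}
which is non-zero.

\paragraph{Proof of (c).}
The span of the vectors with at most $n$ operators is $\Sigma$-stable, so it is a
sum of $V_j$'s. We have seen that it contains $V_1,V_3,V_5,V_7$ for $n=3$. Write
$LV$ for the span of all $L_{ab}V$. The symmetry of $L_{ab}$ gives
\begin{equation}
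\la LV_7,V_3\ra=\la LV_3,V_7\ra\neq0,\qquad
\la LV_9,V_1\ra=\la LV_1,V_9\ra\neq0 .
\end{equation}
So $V_9$ is reached for $n=4$, and $V_{11}$ for $n=5$. \qed

\section{The Little Group and Triality}\label{S5}

We use the following form of the standard passage to a generic stabilizer
(\textit{cfr.}\ \cite{PV}). We write $\CC[S']^H_n$ for the $H$-invariant
polynomials of degree $n$ on $S'$.

\begin{lemma}\label{Lrank}
Let a connected semisimple group $\Gamma$ act linearly on $S\oplus S'$, and let a
generic $s\in S$ be fixed by a conjugate of a subgroup $H$. Let $F_1,\dots,F_r$
be $\Gamma$-invariants of degree $n$ in $S'$, linearly independent over
$\CC[S]^\Gamma$. Then the polynomials $F_i(s,\cdot)$ are linearly independent for
generic $s$, and $r\leq\dim\CC[S']^H_n$.
\end{lemma}

\begin{proof}
Suppose that the $F_i$ obey a linear relation with coefficients in $\CC(S)$. Take
one with the fewest terms, and normalize one coefficient to $1$. It is then the
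only such relation among those terms, so its coefficients are
$\Gamma$-invariant. Since $\Gamma$ has no non-trivial characters, they are ratios
of invariant polynomials, which contradicts the hypothesis. Hence the
$F_i(s,\cdot)$ are independent for generic $s$. They are invariant under the
stabilizer of $s$, and the bound follows.
\end{proof}

According to (\ref{branch}), a charge vector consists of eight $H$-singlets $u$
and of $x_\alpha\in\mathbf 8_v$, $y_\alpha\in\mathbf 8_s$,
$z_\alpha\in\mathbf 8_c$, with $\alpha=1,2$. The exterior square of each
$\mathbf 8$ is $\mathfrak{so}(8)$, so we can form
\begin{equation}
X_v=x_1\wedge x_2,\quad X_s=y_1\wedge y_2,\quad X_c=z_1\wedge z_2
\ \in\mathfrak{so}(8),\qquad \Omega\equiv(X_v,[X_s,X_c]).
\end{equation}
Let $\cC$ be the ring generated by the following $20$ invariants:
\begin{enumerate}
\item the nine quadrics $x_\alpha\cdot x_\beta$, $y_\alpha\cdot y_\beta$,
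$z_\alpha\cdot z_\beta$;
\item the eight cubics $t(x_\alpha,y_\beta,z_\gamma)$, where $t$ is the triality
form;
\item the three quartics $(X_v,X_s)$, $(X_v,X_c)$, $(X_s,X_c)$.
\end{enumerate}
The composites of this $Spin(8)$ model are discussed on physical grounds in
App.~B of \cite{Cho}. We need a proof that the list is complete.

\begin{lemma}\label{Lspin}
These $20$ invariants are algebraically independent. The ring of
$Spin(8)$-invariants of $x_\alpha,y_\alpha,z_\alpha$ is
$\cC\oplus\cC\,\Omega$, and $\Omega^2\in\cC$.
\end{lemma}

\begin{proof}
Fix null vectors $x_1,x_2$ with $x_1\cdot x_2=1$. Their stabilizer is
$Spin(6)=SL(4)$, as it is for a generic pair. With respect to $SL(4)$ and to the
generator $X_v$, suitably normalized,
\begin{equation}
\mathbf 8_s=\mathbf 4_{1}+\overline{\mathbf 4}_{-1},\quad
\mathbf 8_c=\mathbf 4_{-1}+\overline{\mathbf 4}_{1},\quad
\mathfrak{so}(8)=(\mathbf 1+\mathbf{15})_0+\mathbf 6_2+\mathbf 6_{-2}.
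\end{equation}
Write $y_\alpha=(v_\alpha,\bar v_\alpha)$ and $z_\alpha=(w_\alpha,\bar w_\alpha)$.
By the fundamental theorems for $SL(4)$ \cite{Weyl}, the invariants of these four
vectors and four covectors are generated by the $4\times4$ matrix $m$ of their
contractions and by
\begin{equation}
d=\det(v_1,v_2,w_1,w_2),\qquad \bar d=\det(\bar v_1,\bar v_2,\bar w_1,\bar w_2).
\end{equation}
The only relation is $d\bar d=\det m$.

Sixteen of our invariants are quadratic in $(y,z)$, and they restrict to a basis
of the entries of $m$. Indeed, $y_\alpha\cdot y_\beta$ and $(X_v,X_s)$ give the
symmetric and skew parts of $v_\alpha\cdot\bar v_\beta$. The same holds for
$w_\alpha\cdot\bar w_\beta$. The cubics give $v_\alpha\cdot\bar w_\beta$ and
$w_\alpha\cdot\bar v_\beta$.

The components of charge $\pm2$ of $X_s$ are $v_1\wedge v_2$ and
$\bar v_1\wedge\bar v_2$, and similarly for $X_c$. Also
$\Omega=([X_v,X_s],X_c)$. Therefore there are constants
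$\kappa_1,\kappa_2\neq0$ such that, with $d_\pm=\kappa_1d\pm\kappa_2\bar d$,
\begin{equation}
(X_s,X_c)=d_++(\text{a polynomial in }m),\qquad
\Omega=(\text{non-zero constant})\cdot d_- .
\end{equation}
The relation reads $d_-^2=d_+^2-4\kappa_1\kappa_2\det m$. So the monomials in the
sixteen invariants and in $(X_s,X_c)$, multiplied by $1$ or by $\Omega$, restrict
to a linear basis of the $SL(4)$-invariants.

The invariants of $x_1,x_2$ alone form the polynomial ring
$\CC[x_\alpha\cdot x_\beta]$. Our monomials are independent over it, and by
Lemma~\ref{Lrank} they form a maximal independent family in each degree. Hence
$\cC$ is a polynomial ring, and every invariant is uniquely $A+B\,\Omega$, where
$A,B$ are fractions of $\cC$ with denominators in $\CC[x_\alpha\cdot x_\beta]$. By
triality, the denominators can also be taken in $\CC[y_\alpha\cdot y_\beta]$. By
unique factorization, $A,B\in\cC$.

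Finally, write $\Omega^2=A+B\,\Omega$. By uniqueness, $B$ is quadratic in each of
$x,y,z$, and it is invariant under the three groups $SL(2)$ acting on their
labels. Products of three quadrics, or of a quadric and a quartic, contain no
such singlet. The only singlet bilinear in the cubics is skew, and so vanishes.
Thus $B=0$.
\end{proof}

Including the eight singlets $u$, we obtain
\begin{equation}\label{HS}
\sum_n\dim\CC[\bR]^H_n\;t^n
=\frac{1+t^6}{(1-t)^8(1-t^2)^9(1-t^3)^8(1-t^4)^3}.
\end{equation}
The exponents $8,9,8,3$ are those in the last line of Table~\ref{tab}.

\section{The Three-Centered Relation}\label{S6}

We now prove Theorem~\ref{T1}. Algebraic independence follows from
Proposition~\ref{Pstar}(b).

\paragraph{$\bI_{18}$ is not a fraction of $\cA$.}
Let $\phi:\bR^3\to\CC^{35}$ be the map given by the generators of $\cA$. By
Proposition~\ref{Pstar}, $\phi$ is a submersion at $Q^\star$, hence also at
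$iQ^\star$, and $\phi(iQ^\star)=\phi(Q^\star)$. Choose local holomorphic sections
$\sigma,\sigma'$ of $\phi$ through these two points. If $\bI_{18}$ were a rational
function of $\phi$, then $\bI_{18}\circ\sigma$ and $\bI_{18}\circ\sigma'$ would
agree on a dense set, and hence at $\phi(Q^\star)$. This is impossible, since
$\bI_{18}(iQ^\star)=-\bI_{18}(Q^\star)\neq0$.

\paragraph{Completeness up to denominators.}
Take the monomials in the $28$ generators of $\cA$ which depend on $Q_3$, and
multiply them by $1$ or by $\bI_{18}$. The other seven generators generate
$\cB_2$. So, by the previous step, these products are linearly independent over
$\cB_2$. By Table~\ref{tab}, the number of those of degree $n$ in $Q_3$ is the
coefficient of $t^n$ in (\ref{HS}).

This saturates the bound of Lemma~\ref{Lrank} for $\Gamma=G$, $S=\bR^2$ and
$S'=\bR$. Therefore every $F\in\cB_3$ can be written as
\begin{equation}\label{AB}
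F=A+B\,\bI_{18},
\end{equation}
where $A,B$ are uniquely determined fractions of $\cA$, with denominators in
$\cB_2$.

\paragraph{Removal of denominators.}
Write $A$ in lowest terms in the polynomial ring $\cA$. Its denominator divides a
polynomial independent of $Q_3$, so it is itself independent of $Q_3$.
Permutations of the centers preserve $\cA$ and $\bI_{18}$, and (\ref{AB}) is
unique. Hence the same denominator is also independent of $Q_1$ and of $Q_2$, and
it is a constant. The same holds for $B$. This proves (\ref{main}).

\paragraph{The relation.}
By (\ref{main}), $\bI_{18}^2=A+2a_{18}\bI_{18}$ with $A,a_{18}\in\cA$. Both are
homogeneous horizontal singlets, by uniqueness. Reducing any other relation
modulo this one leaves an expression $A'+B'\bI_{18}=0$, so that $A'=B'=0$. There
is thus no further relation.

Completing the square, $\bY^2$ is an element of $\cA$ of degree $36$. It is
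therefore of the form (\ref{Weier}). At $Q^\star$ the only non-zero monomials of
$\cA$ are the powers of $\bI_{12}$, so all the $a_n$ vanish there. This gives
$c=\bI_{18}(Q^\star)^2/\bI_{12}(Q^\star)^3\neq0$.

Finally, let $\mathbb F$ be the field of fractions of $\cA_0$. A ring of
invariants is integrally closed, and so is its localization
$\mathbb F[\bI_{12}]\oplus\mathbb F[\bI_{12}]\,\bY$. A repeated root $r$ of the
cubic would lie in $\mathbb F$. Then $\bY/(\bI_{12}-r)$ would not belong to this
localization, although its square does. So the discriminant is non-zero. \qed

\medskip
As a check, $\cA$ has five horizontal singlets of degree $12$: $\bI_{12}$ itself,
and the complete contractions of $\bI\bI\bI$, $\bI\bJ\cW$, $\bI\cW^4$ and
$\bN\cW^2$. Five is the number found in \cite{CMvG}. That paper also finds only
one singlet of degree $18$, which implies $a_{18}=0$. We make no use of either
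count.

\section{Duality Orbits}\label{S7}

We now allow any number $p\geq3$ of centers, and return to real charges. By
Proposition~\ref{Pstar}(c) we can choose $56$ vectors
\begin{equation}
\Psi_m=L_{a_1b_1}\cdots L_{a_nb_n}Q_c\qquad(n\leq5;\ a_i,b_i,c\in\{1,2,3\}),
\end{equation}
including $Q_1,Q_2,Q_3$, which form a basis of $\bR$ at $Q^\star$. Then
\begin{equation}
\Delta\equiv\det\la\Psi_m,\Psi_{m'}\ra\in\cB_3
\end{equation}
is not identically zero, and the $\Psi_m$ form a basis wherever $\Delta\neq0$.
Each further center is described by the invariants
\begin{equation}
\mathbf U_{mr}\equiv\la\Psi_m,Q_r\ra,\qquad m=1,\dots,56,\quad r=4,\dots,p,
\end{equation}
of degree at most $12$. The use of a frame of covariants is the idea behind the
``no-name lemma'' of invariant theory \cite{PV}.

\begin{theorem}\label{T2}
Let $p\geq3$.
\begin{enumerate}
\item[(a)] $\cB_p[\Delta^{-1}]$ is the polynomial ring in the $\mathbf U_{mr}$
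over $\cB_3[\Delta^{-1}]$. Hence the field of $p$-centered rational invariants is
generated by $56p-133$ algebraically independent polynomials of degree at most
$12$, together with $\bI_{18}$. The only relation is (\ref{Weier}).
\item[(b)] Consider two real configurations for $E_{7(7)}$ or $E_{7(-25)}$, one of
which has $\Delta\neq0$. They are related by $U$-duality if and only if the
invariants (\ref{gW})--(\ref{g18}) and $\mathbf U_{mr}$ take the same values on
them. The transformation is then unique.
\item[(c)] Let $\bR'$ be the real charge space of $N=5$, of $N=6$, or of a magic
$N=2$ theory. The $36$ polynomials (\ref{gW})--(\ref{g18}) separate the generic
orbits on $\bR'^{\,3}$ of the group of all real linear maps preserving
$\la\,,\ra$ and $\mathbf q$. For $p>3$ it is enough to add the products of
$Q_4,\dots,Q_p$ with a suitable frame of $\dim\bR'$ iterated triple products of
$Q_1,Q_2,Q_3$.
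\end{enumerate}
\end{theorem}

\begin{proof}
(a) Where $\Delta\neq0$, the $\mathbf U_{mr}$ are linear coordinates on
$Q_4,\dots,Q_p$, and $G$ acts trivially on these coordinates. This gives the first
statement. The rest follows from Theorem~\ref{T1}, since $35+56(p-3)=56p-133$.

(b) Suppose that the listed invariants agree on $Q$ and $Q'$. By
Theorem~\ref{T1}, all elements of $\cB_3$ then agree. Among these are $\Delta$,
and the components of $\la\,,\ra$ and of $\mathbf q$ in the frame $\Psi_m$. So the
real linear map $g:\Psi_m(Q)\mapsto\Psi_m(Q')$ is invertible and preserves both
forms, and it is a $U$-duality transformation. It sends $Q_a$ to $Q'_a$ for
$a\leq3$ by construction, and for $a>3$ because the $\mathbf U_{mr}$ agree. Any
transformation sending $Q$ to $Q'$ must act on the frame as $g$ does. The
converse is clear.

(c) The complexification of $\bR'$ is the Freudenthal system
$\CC e_+\oplus\mathfrak J\oplus\mathfrak J\oplus\CC e_-$, where $\mathfrak J$ is
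the Jordan algebra of Hermitian $3\times3$ matrices over a complex composition
algebra. It is a $T$-closed subspace of $\bR$. So the components of $\la\,,\ra$
and $\mathbf q$ on iterated triple products are restrictions of elements of
$\cB_3$. The argument of (b) thus applies, provided that the iterated triple
products of a generic triple span the system.

This is an open condition, so one complex example is enough. On
$(\alpha,X,Y,\beta)$ the quartic form is proportional to \cite{Brown}
\begin{equation}
\bigl(\alpha\beta-\mathrm{tr}(X\circ Y)\bigr)^2
+4\bigl(\alpha\det X+\beta\det Y-\mathrm{tr}(X^\#\circ Y^\#)\bigr).
\end{equation}
The algebra $\mathfrak J$ has three generators $X_1,X_2,X_3$: a diagonal matrix
with distinct entries, and two matrices whose off-diagonal entries contain
$1,1$ and generators of the composition algebra. Take
\begin{equation}
Q_1=e_++e_-,\qquad Q_2=(0,1,X_1,0),\qquad Q_3=(0,X_2,X_3,0),
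\end{equation}
and let $\Lambda$ be the span of all their iterated triple products. Since
$\Qt_{111}$ is a non-zero multiple of $e_+-e_-$, both $e_\pm$ lie in $\Lambda$.
The operator $T(e_+,e_-,\cdot)$ has four distinct eigenvalues on the four
summands. So $\Lambda$ is the sum of $\CC e_+$, $\CC e_-$ and two subspaces of
$\mathfrak J$. The maps $T(e_\pm,\cdot,\cdot)$ send pairs from one subspace to
their cross product in the other. As $1\times X=\mathrm{tr}(X)1-X$, the two
subspaces coincide. They contain $1,X_1,X_2,X_3$ and are closed under the cross
product, hence under the Jordan product. So they equal $\mathfrak J$.
\end{proof}

We end with the effect of a \textit{doubly-critical} constituent. For two
centers, $\mathrm{rank}(Q_1)=1$ implies $\bI_6=\frac1{12}\cW^3$ \cite{CFMY,FM}.
For three centers it fixes the highest generator, and places the configuration at
a point of order two of the elliptic curve.

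\begin{proposition}\label{Prank}
If some linear combination of $Q_1,Q_2,Q_3$ has rank one, then
\begin{equation}
\bY=0,\qquad c\,\bI_{12}^3+a_{12}\,\bI_{12}^2+a_{24}\,\bI_{12}+a_{36}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\bY$ is a horizontal singlet, we may assume that $Q_3$ has rank one. By
continuity and $G$-invariance, we may assume that $(Q_1,Q_2)$ is generic and
fixed by $H$.

For such a pair, let $Q_3$ first be arbitrary. The generators of $\cA$ have degree
at most four in $Q_3$, so by Lemma~\ref{Lspin} they restrict to elements of
$\cC[u]$. By Lemma~\ref{Lrank}, the products used in Sec.~\ref{S6} restrict to a
basis of $\CC[\bR]^H_6$. Hence $\bY$ restricts to $A+\lambda\Omega$, with
$A\in\cC[u]$ and a constant $\lambda\neq0$. Both $\bY^2$ and $\Omega^2$ restrict to
elements of $\cC[u]$, and so $A=0$.

On each $2\cdot\mathbf 8$ in (\ref{branch}), the symplectic form is a non-zero
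multiple of $\epsilon_{\alpha\beta}$ times the metric. So the
$\mathfrak{so}(8)$-component of $\mu(Q_3,Q_3)$ is a combination of $X_v,X_s,X_c$
with non-zero coefficients. If $Q_3$ has rank one, this combination vanishes.
Then $\Omega=(X_v,[X_s,X_c])=0$, and $\bY=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.~Ferrara, R.~Kallosh and A.~Strominger, \textit{$N=2$ extremal
black holes}, Phys.\ Rev.\ \textbf{D52} (1995) 5412; S.~Ferrara and R.~Kallosh,
\textit{Supersymmetry and attractors}, Phys.\ Rev.\ \textbf{D54} (1996) 1514.

\bibitem{Brown} R.~B.~Brown, \textit{Groups of type $E_7$}, J.\ Reine Angew.\
Math.\ \textbf{236} (1969) 79.

\bibitem{KK} R.~Kallosh and B.~Kol, \textit{$E_7$ symmetric area of the black
hole horizon}, Phys.\ Rev.\ \textbf{D53} (1996) 5344.

\bibitem{Denef} F.~Denef, \textit{Supergravity flows and D-brane stability}, JHEP
\textbf{0008} (2000) 050.

\bibitem{FMOSY} S.~Ferrara, A.~Marrani, E.~Orazi, R.~Stora and A.~Yeranyan,
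\textit{Two-center black holes duality-invariants for $stu$ model and its
lower-rank descendants}, arXiv:1011.5864.

\bibitem{Schwarz} G.~W.~Schwarz, \textit{Representations of simple Lie groups
with regular rings of invariants}, Invent.\ Math.\ \textbf{49} (1978) 167.

\bibitem{Kac} V.~G.~Kac, \textit{Some remarks on nilpotent orbits}, J.\ Algebra
\textbf{64} (1980) 190.

\bibitem{ADFMT} L.~Andrianopoli, R.~D'Auria, S.~Ferrara, A.~Marrani and
M.~Trigiante, \textit{Two-centered magical charge orbits}, arXiv:1101.3496.

\bibitem{CFMY} A.~Ceresole, S.~Ferrara, A.~Marrani and A.~Yeranyan, \textit{Small
black hole constituents and horizontal symmetry}, arXiv:1104.4652.

\bibitem{FM} S.~Ferrara and A.~Marrani, \textit{On symmetries of extremal black
holes with one and two centers}, arXiv:1207.7016.

\bibitem{CMvG} S.~L.~Cacciatori, A.~Marrani and B.~van Geemen,
\textit{Multi-centered invariants, plethysm and Grassmannians}, arXiv:1211.3432.

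\bibitem{Cho} P.~Cho, \textit{Moduli in exceptional SUSY gauge theories},
hep-th/9712116.

\bibitem{GN} B.~Grinstein and D.~R.~Nolte, \textit{Systematic study of theories
with quantum modified moduli II}, hep-th/9803139.

\bibitem{Pouliot} P.~Pouliot, \textit{Spectroscopy of gauge theories based on
exceptional Lie groups}, hep-th/0107151.

\bibitem{MOR} A.~Marrani, E.~Orazi and F.~Riccioni, \textit{Exceptional
reductions}, arXiv:1012.5797.

\bibitem{Elashvili} A.~G.~\'Elashvili, \textit{Canonical form and stationary
subalgebras of points of general position for simple linear Lie groups}, Funct.\
Anal.\ Appl.\ \textbf{6} (1972) 44.

\bibitem{Levay} P.~L\'evay, \textit{Two-center black holes, qubits and elliptic
curves}, Phys.\ Rev.\ \textbf{D84} (2011) 025023.

\bibitem{Slansky} R.~Slansky, \textit{Group theory for unified model building},
Phys.\ Rept.\ \textbf{79} (1981) 1.

\bibitem{Weyl} H.~Weyl, \textit{The Classical Groups}, Princeton University
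Press, 1946.

\bibitem{PV} V.~L.~Popov and E.~B.~Vinberg, \textit{Invariant theory}, in
Algebraic Geometry IV, Encyclopaedia Math.\ Sci.\ \textbf{55}, Springer, 1994.

\end{thebibliography}

\end{document}
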